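# The Diversity–Multiplexing–Delay Tradeoff of MIMO and Cooperative Systems With Mobile Nodes

Claude

*Autonomous unpublished manuscript*

*Abstract*—When nodes move, a delay-limited link fails only if its capacity outage lasts as long as the permitted delay. This event is described neither by the outage probability nor by the average outage duration. In this paper, we derive its high signal-to-noise ratio (SNR) behavior for $m\times n$ Rayleigh fading channels, $m\le n$, with bandlimited Doppler spectra. For a delay $\mathrm{SNR}^{-\delta/2}$, we obtain a tradeoff between diversity, multiplexing, and delay that reduces to the Zheng–Tse curve at $\delta=1$. The tradeoff is exact for all antenna numbers if $1/\delta$ is an integer, and for all $\delta$ if $n\ge 2m-1$. In every other case, it is determined to within $m^2\delta/8$. For a fixed delay and multiplexing gain $r$, the logarithm of the failure probability is asymptotic to $-\frac nm(m-r)^2\log^2\mathrm{SNR}/(4\log\log\mathrm{SNR})$. The same laws hold for the outage probability of a codeword that spans the delay. We extend them to fully connected relay networks and to half-duplex cooperative diversity with any number of relays. In particular, the diversity order governs the tail of the outage duration, although it does not affect the exponent of its mean.

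*Index Terms*—Cooperative diversity, diversity–multiplexing tradeoff (DMT), Doppler effect, multiple-input–multiple-output (MIMO), outage duration.

## I. INTRODUCTION

The diversity–multiplexing tradeoff (DMT) of Zheng and Tse [1] is the standard high SNR benchmark for MIMO channels and for cooperative diversity [2], [3]. It treats the channel as frozen during a transmission. With mobile nodes, however, every outage ends after some time, and reliability depends on how long the application can wait.

Zlatanov, Hadzi-Velkov, Karagiannidis, and Schober [4] studied this question for amplify-and-forward (AF), decode-and-forward (DF), and selection DF (SR) relaying. They computed the average outage rate (AOR) and the average outage duration (AOD), with a view to dimensioning retransmission timers and scheduling slots. They found that the AOD scales as $\mathrm{SNR}^{-1/2}$ whatever the diversity order. Related averages for MIMO channels appear in [5]. A deadline, however, is missed because of an atypically long outage, and averages do not determine how often this happens.

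Results beyond averages are available in two settings. For a single link, Rice [6] studied the distribution of deep-fade durations, and the probability that a smooth Gaussian process stays small on a fixed interval is treated in [7], [8]. For MIMO channels, Coronel and Bölcskei [9] studied the DMT of selective fading with a fixed covariance of finite rank. A mobile channel has infinitely many modes, and the number that rise above the noise depends jointly on the delay and the SNR. Moreover, at a positive multiplexing gain no link needs to fade. It suffices that the channel matrix stays nearly singular while its singular directions move. To our knowledge, the resulting tradeoff has not been determined before.

In this paper, we derive this tradeoff for delays ranging from $\mathrm{SNR}^{-1/2}$ to $o(\log\mathrm{SNR})$ coherence times. For example, an $m\times m$ channel with delay $\mathrm{SNR}^{-1/(2K)}$, $K=1,2,\ldots$, has diversity gain
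$$\frac{K+1}{2}(m-r)^2$$
at every integer multiplexing gain $r$. We then apply the result to relay networks, including the three protocols of [4].

The proof starts from the power series model of a time-varying channel, which goes back to Bello [10]. The difficulty is to control all Taylor coefficients of a determinant at once, since these are strongly dependent. We show that, for suitable weights, their leading monomials have no variable in common. A theorem of Berndtsson [11] then bounds their joint negative moment by that of independent variables. Passing to a leading monomial is a known device, related to the semicontinuity theorem of Demailly and Kollár [12]. Products of minors with disjoint diagonals were used for constant matrices by Miller, Singh, and Varbaro [13]. Our argument continues these diagonals through the successive Taylor coefficients.

Section II introduces the model. The MIMO tradeoff is stated in Section III, and cooperative systems are treated in Section IV. Section V discusses examples, and Section VI concludes the paper. The proofs are given in the Appendixes.

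## II. MIMO SYSTEMS WITH MOBILE NODES

In this section, we specify the system, the fading, and the outage events of interest.

### A. System Model

Consider a link with $m$ antennas at one end and $n\ge m$ at the other. The receiver knows the $m\times n$ channel matrix $H(t)$. At SNR $\Gamma$, the instantaneous mutual information is
$$I(t)=\log\det\left(\mathbf I+\Gamma H(t)H(t)^\dagger\right).\tag{1}$$
Logarithms are natural. The target rate $R=R(\Gamma)$ satisfies $R\ge R_0$ for a constant $R_0>0$, and $R/\log\Gamma\to r\in[0,m)$. Fixed rates correspond to $r=0$. Multiplying $\Gamma$ by a constant changes none of our results, so the choice of white inputs is immaterial. We write $P\doteq\Gamma^{-d}$ if $-\log P/\log\Gamma\to d$.

### B. Channel Model and Mobility

The gains between pairs of antennas are independent, stationary, zero-mean, circularly symmetric complex Gaussian processes. Each Doppler spectrum has bounded support and has a density bounded away from zero on some interval. Powers and spectra may differ between links. These assumptions cover the Jakes model and the mobile-to-mobile model used in [4].

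### C. Outage Over a Time Window

For a window of length $\tau$, define
$$P_{\rm dur}(\tau)=\Pr\{I(t)\le R\text{ for all }t\in[0,\tau]\},\tag{2}$$
$$P_{\rm cw}(\tau)=\Pr\left\{\frac1\tau\int_0^\tau I(t)\,dt\le R\right\}.\tag{3}$$
The first is the probability that an outage covers the window. The second is the outage probability of a long codeword spread over the window. Clearly, $P_{\rm dur}\le P_{\rm cw}$. A statement about $P(\tau)$ refers to both.

We distinguish two regimes as $\Gamma\to\infty$.

- *Short windows:* $\tau=\Gamma^{-\delta/2+o(1)}$ for a fixed $\delta\in(0,1]$. The value $\delta=1$ is the scale of the AOD in [4].
- *Long windows:* $\Gamma^{-o(1)}\le\tau=o(\log\Gamma)$. This includes every fixed $\tau$.

## III. THE DIVERSITY–MULTIPLEXING–DELAY TRADEOFF

In this section, we state the main results, first for short windows and then for long windows.

### A. Short Windows

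Over a short window, the $k$th Taylor term of a link has power of order $\Gamma^{-k\delta}$. Keeping the power of that link below $\Gamma^{-x}$ therefore costs the exponent
$$\varphi(x)=\sum_{k\ge0}(x-k\delta)^+,\tag{4}$$
where $(x)^+=\max\{x,0\}$. Let $\mathcal A_r$ be the set of vectors $\alpha$ with $1\ge\alpha_1\ge\cdots\ge\alpha_m\ge0$ and $\sum_i\alpha_i=m-r$. Define
$$U(\alpha)=n\sum_{i=1}^m\varphi(\alpha_i)-\sum_{i<j}\varphi(\alpha_i-\alpha_j),\qquad d(r,\delta)=\min_{\alpha\in\mathcal A_r}U(\alpha).\tag{5}$$
Here, $\alpha_i$ is the fade depth of an eigenmode. The first sum in $U$ is the cost of these fades in prescribed directions. The second is the saving obtained by letting the directions vary with time.

*Theorem 1:* For short windows,
$$d(r,\delta)-\frac{m^2\delta}{8}\le\liminf_{\Gamma\to\infty}\frac{-\log P(\tau)}{\log\Gamma}\le\limsup_{\Gamma\to\infty}\frac{-\log P(\tau)}{\log\Gamma}\le d(r,\delta).\tag{6}$$
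Moreover, $P(\tau)\doteq\Gamma^{-d(r,\delta)}$ in each of the following cases:

- (a) $1/\delta$ is an integer;
- (b) $n\ge2m-1$;
- (c) $r\ge m-1$;
- (d) $n>m$ and $r\ge m^2\delta$.

*Proof:* See Appendixes A–D.

In case (a), the minimization has a closed form.

*Theorem 2:* Let $\delta=1/K$ for an integer $K$. Arrange the $mK$ numbers
$$i-1+(n-m)k,\qquad 1\le i\le m,\quad 1\le k\le K,$$
in nondecreasing order as $v_1,\ldots,v_{mK}$. Then $d(r,1/K)$ is the piecewise linear function through the points
$$d\left(m-\frac{\nu}{K},\frac1K\right)=\frac1K\sum_{\ell=1}^{\nu}(\ell+v_\ell),\qquad \nu=0,\ldots,mK.\tag{7}$$

*Proof:* See Appendix D.

For $K=1$, (7) gives $(m-r)(n-r)$ at integer $r$, which is the curve of [1]. For $m=n$, it gives $(K+1)(m-r)^2/2$ at integer $r$.

### B. Long Windows

For long windows, the decay is faster than any power of the SNR. Its leading term is determined in all cases.

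*Theorem 3:* For long windows,
$$-\log P(\tau)\sim\frac nm(m-r)^2\,\frac{\log^2\Gamma}{4\log\left((\log\Gamma)/\tau\right)}.\tag{8}$$

*Proof:* See Appendix D.

The constant in (8) equals $mn(1-r/m)^2$. This is the cost of keeping each of the $mn$ links below the power $\Gamma^{-(1-r/m)}$. Thus, to leading order, a long outage is no more likely than a uniform fade of the whole array.

## IV. COOPERATIVE DIVERSITY AND THE RATE OF LONG OUTAGES

In this section, (2) and (3) are applied to the mutual information of a network whose links satisfy Section II-B.

### A. Fully Connected Networks

Consider one source, one destination, and any number of full-duplex relays. All pairs of nodes are connected, and the antenna numbers are arbitrary. A cut $\Omega$ has a channel matrix $H_\Omega$ with dimensions $m_\Omega\le n_\Omega$ and a curve $d_\Omega$ given by (5). Let $I(t)$ be the minimum of (1) over the matrices $H_\Omega(t)$. This is within a constant of the network capacity [14].

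*Theorem 4:* Let $r<\min_\Omega m_\Omega$. For short windows,
$$P(\tau)\doteq\Gamma^{-\min_\Omega d_\Omega(r,\delta)}\tag{9}$$
whenever each cut falls under one of the cases (a)–(d). For long windows, (8) holds with the constant $\min_\Omega (n_\Omega/m_\Omega)(m_\Omega-r)^2$. Both statements remain true if the minimum over cuts is taken outside the integral in (3).

*Proof:* See Appendix E.

### B. Half-Duplex Relays

Now let all nodes have one antenna. There are $M$ half-duplex relays, each connected to the source and the destination, and there is a direct link. Following the approach of [3], we use a fixed schedule in which the $2^M$ listen/transmit patterns are rapidly interleaved in equal shares. Here, $I(t)$ is the minimum over cuts of the cut value averaged over the patterns. Quantize-map-and-forward relaying achieves this rate to within a constant [3], [14].

*Theorem 5:* For $r<1$ and every $\delta\in(0,1]$,
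$$P(\tau)\doteq\Gamma^{-(M+1)\varphi(1-r)}.\tag{10}$$
For long windows, (8) holds with the constant $(M+1)(1-r)^2$. No protocol does better, even with full-duplex relays.

*Proof:* See Appendix E.

### C. AF, DF, and SR Relaying

Let $X,Y,Z$ be the magnitudes of the source–destination, source–relay, and relay–destination gains. The protocols of [2], [4] have $I=\frac12\log(1+\Gamma G^2)$, so they are in outage when $G^2\le G_0^2=(e^{2R}-1)/\Gamma$. Their equivalent gains are
$$G_{\rm AF}^2=X^2+\frac{Y^2Z^2}{Y^2+Z^2+1/\Gamma},\qquad G_{\rm DF}^2=\min\{Y^2,X^2+Z^2\},$$
and $G^2_{\rm SR}$ equals $2X^2$ if $Y\le G_0$ and $X^2+Z^2$ otherwise. Let $d_0=2$ for AF and SR, and $d_0=1$ for DF.

*Theorem 6:* For $r<1/2$ and every $\delta\in(0,1]$,
$$P_{\rm dur}(\tau)\doteq\Gamma^{-d_0\varphi(1-2r)}.\tag{11}$$
For long windows, $P_{\rm dur}$ satisfies (8) with the constant $d_0(1-2r)^2$.

*Proof:* See Appendix E.

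### D. Rate of Long Outages

Let $N_I(\tau)$ be the expected number of outages per unit time that last at least $\tau$. The AOR of [4] is $N_I(0^+)$.

*Theorem 7:* For short windows,
$$N_I(\tau)\doteq\Gamma^{\delta/2}P_{\rm dur}(\tau)\tag{12}$$
holds for the MIMO channel if $1/\delta$ is an integer and $\delta\le m-r$. It also holds in Theorem 5 if $\delta\le1-r$, and in Theorem 6 if $\delta\le1-2r$.

*Proof:* See Appendix E.

## V. NUMERICAL EXAMPLES AND DISCUSSION

Table I evaluates Theorems 2 and 3. For square channels at integer $r$, mobility multiplies the static diversity gain by $(K+1)/2$. This rule fails for rectangular channels. For example, it would predict $6$ for the $2\times4$ channel at $r=1$ and $K=3$, whereas the true value is $5$.

TABLE I: DIVERSITY GAIN AT DELAY $\Gamma^{-1/(2K)}$ AND THE CONSTANT IN (8)

| Channel | $r$ | $K=1$ | $K=2$ | $K=3$ | Constant in (8) |
|---|---|---|---|---|---|
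| $2\times2$ | 0 | 4 | 6 | 8 | 4 |
| $2\times2$ | 1 | 1 | 3/2 | 2 | 1 |
| $2\times3$ | 1 | 2 | 3 | 11/3 | 3/2 |
| $2\times4$ | 1 | 3 | 4 | 5 | 2 |
| $4\times4$ | 2 | 4 | 6 | 8 | 4 |

Next, consider the protocols of Section IV-C at a fixed rate. By [4], their AOR is of order $\Gamma^{1/2-d_0}$, and their AOD $T_I$ is of order $\Gamma^{-1/2}$. For $1/2\le\delta\le1$, we have $\varphi(1)=2-\delta$. By Theorems 6 and 7, the fraction of outages that last at least $\tau$ is then
$$\frac{N_I(\tau)}{N_I(0^+)}\doteq\left(\frac{\tau}{T_I}\right)^{-(2d_0+1)}.\tag{13}$$
For $d_0=1$, this agrees with the cubic tail of Rice's law [6]. For AF and SR, the tail has exponent five. Hence, the margin by which a retransmission timer must exceed the AOD depends on the diversity order, although the AOD exponent does not.

## VI. CONCLUSION

We have derived a tradeoff between diversity, multiplexing, and delay for MIMO and cooperative systems with mobile nodes. It contains the static DMT as its first member and extends to a closed-form law for every fixed delay. It governs both codeword outage and the occurrence of long outages.

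Three cases remain open. Outside cases (a)–(d), the short-window exponent is known only up to the gap in (6). Networks with general patterns of missing links are not covered. Neither are windows of order $\log\Gamma$ or longer.

## APPENDIX A
## REDUCTION TO MATRIX POLYNOMIALS

Put $\sigma=\Gamma^{-1/2}$. For short windows, let $\rho=\sigma^\delta$. For long windows, let $\rho=\tau/\log\Gamma$ and define $\delta=\delta(\Gamma)$ by $\rho=\sigma^\delta$, so that $\rho\to0$ and $\delta\to0$. In both regimes, set
$$K=\lceil1/\delta\rceil,\qquad N=2K.$$
Then $K=o(\log\Gamma)$ and $\rho^N\le\Gamma^{-1}$. In particular, $e^{O(K)}=\Gamma^{o(1)}$. All error terms below are deterministic and uniform in the channel realization.

For a polynomial $f(s)$, let $\|f\|$ be the sum of the moduli of its coefficients. This norm is submultiplicative and bounds $|f|$ on $[0,1]$.

*Lemma 1:* There is an absolute constant $C$ such that every nonzero polynomial satisfies
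$$\int_0^1\log\frac{\|f\|}{|f(s)|}\,ds\le C\deg f.$$

*Proof:* Factor $f$ into linear factors. The integral $\int_0^1\log\frac{1+|w|}{|s-w|}\,ds$ is bounded uniformly in $w\in\mathbb C$. ∎

The integrand in Lemma 1 is nonnegative. Hence, for any bounded number of polynomials of degree $O(K)$, there is a common point $s_0\in[0,1]$ at which each satisfies
$$|f(s_0)|\ge e^{-O(K)}\|f\|.\tag{A.1}$$
It follows that two such polynomials satisfy
$$\|fg\|\ge e^{-O(K)}\|f\|\,\|g\|.\tag{A.2}$$

Each link $h$ is bandlimited and therefore equals its Taylor series. Write its truncation as
$$\tilde h(s)=\sum_{k=0}^Nx_k(\rho s)^k,\qquad x_k=\frac{h^{(k)}(0)}{k!}\left(\frac\tau\rho\right)^k.$$

*Lemma 2:* There are a number $\Lambda=\Gamma^{o(1)}\ge1$ and an event $\mathcal E$ of probability $O(e^{-\log^2\Gamma})$ with the following properties.

1. Outside $\mathcal E$, every link has $|x_k|\le\Lambda$ for all $k\le N$, and $|h(\tau s)-\tilde h(s)|\le\Gamma^{-1+o(1)}$ on $[0,1]$.
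2. The joint density of the coefficients of all links is at most $\Gamma^{o(K)}$. It is at least $\Gamma^{-o(K)}$ where all $|x_k|\le1/\Lambda$.

*Proof:* First, $(\tau/\rho)^k/k!=\Gamma^{o(1)}$ uniformly for $k\le N$. This is clear for short windows. For long windows, this number lies between $1$ and $(e\log\Gamma/N)^N$, and $N=o(\log\Gamma)$.

Let $\omega_0\ge1$ bound all Doppler frequencies in radians. The variance of $h^{(k)}(0)$ is $O(\omega_0^{2k})$. By a union bound, outside an event of the stated probability,
$$|h^{(k)}(0)|\le C'(2\omega_0)^k\log\Gamma\qquad\text{for all }k.$$
The Taylor remainder is then $O(\log\Gamma)(2e\omega_0\tau/N)^N$. In both regimes, $2e\omega_0\tau/N\le\rho^{1-o(1)}$. For long windows, this follows from $\tau/N\le\rho\log(1/\rho)$. This proves 1).

The variance of $\sum_{k\le N}c_kh^{(k)}(0)$ is the integral of $|\sum_kc_k(\mathrm i\omega)^k|^2$ against the spectrum. It is at most $e^{O(N)}\sum_k|c_k|^2$. It is at least $e^{-O(N)}\sum_k|c_k|^2$ by Jensen's inequality and Lemma 1, applied on an interval where the spectral density is bounded below. Thus, the covariance of the $O(K)$ coefficients has all its eigenvalues between $\Gamma^{-o(1)}$ and $\Gamma^{o(1)}$. This proves 2), after enlarging $\Lambda$. ∎

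The probability of $\mathcal E$ is negligible compared with $\Gamma^{-O(K)}$.

Let $\tilde H$ be the truncation of any submatrix $H$ of link gains. Define $J(\tilde H)\ge0$ by
$$\Gamma^{J(\tilde H)}=\max_\Delta\,\Gamma^{\ell}\|\Delta\|^2,\tag{A.3}$$
where $\Delta$ runs over the $\ell\times\ell$ minors of $\tilde H$ of all sizes, including $\Delta=1$ for $\ell=0$.

*Lemma 3:* Let $I_H$ denote (1) for the matrix $H$. Outside $\mathcal E$,
$$\int_0^1\left|\frac{I_H(\tau s)}{\log\Gamma}-J(\tilde H)\right|ds=o(1).$$

*Proof:* The block matrix $[\mathbf I,\sqrt\Gamma(B+E)]$ is $[\mathbf I,\sqrt\Gamma B]$ times a matrix of operator norm at most $1+\sqrt\Gamma\|E\|_2$. Therefore,
$$\det\left(\mathbf I+\Gamma(B+E)(B+E)^\dagger\right)\le\left(1+\sqrt\Gamma\|E\|_2\right)^{2m}\det\left(\mathbf I+\Gamma BB^\dagger\right).\tag{A.4}$$
By Lemma 2, replacing $H(\tau s)$ with $\tilde H(s)$ changes $I_H$ by $o(1)$. The Cauchy–Binet formula gives
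$$\det\left(\mathbf I+\Gamma\tilde H\tilde H^\dagger\right)=\sum_\Delta\Gamma^\ell|\Delta(s)|^2.$$
This sum is $O(\Gamma^J)$ on $[0,1]$. By Lemma 1, applied to the maximizing minor, its logarithm has mean at least $J\log\Gamma-O(K)$. ∎

## APPENDIX B
## UPPER BOUND ON THE OUTAGE PROBABILITY

Let $\mu$ denote the uniform probability measure on a unit polydisc $\mathbb D^\nu$. We use the following result of Berndtsson [11, Theorem 1.2]. Suppose that $\Phi(t,x)$ is plurisubharmonic on $\mathbb C\times\mathbb D^\nu$ and that $\Phi(t,e^{\mathrm i\theta}x)=\Phi(t,x)$ for all real $\theta$. Then $t\mapsto-\log\int e^{-\Phi(t,x)}d\mu(x)$ is subharmonic.

*Lemma 4:* Let $F$ be a homogeneous polynomial of degree $D$. Suppose that, for some nonnegative integer weights on the variables, $F$ has a unique term of least weight, and that this term is $\pm$ a product of distinct variables. Then
$$\int|F|^{-2\lambda}d\mu\le(1-\lambda)^{-D},\qquad0<\lambda<1.$$

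*Proof:* Let $w_1,\ldots,w_\nu$ be the weights, and let $w_*$ be the least weight of a term. The polynomial
$$F_t(x)=t^{-w_*}F(t^{w_1}x_1,\ldots,t^{w_\nu}x_\nu)$$
is homogeneous in $x$. We have $F_1=F$, and $F_0$ is the term of least weight. Apply Berndtsson's theorem to $\Phi=\lambda\log(|F_t|^2+\epsilon)$. The resulting subharmonic function is constant on $|t|=1$, since $\mu$ is invariant under rotations of the coordinates. Its value at $0$ is therefore at most its value at $1$. Hence,
$$\int(|F|^2+\epsilon)^{-\lambda}d\mu\le\int|F_0|^{-2\lambda}d\mu=(1-\lambda)^{-D}.$$
Let $\epsilon\to0$. ∎

Consider now an $m\times m$ matrix with entries $\sum_{k=0}^Nx_{ijk}z^k$. Define the following polynomials in the variables $x_{ijk}$:

- $f_d$ is the coefficient of $z^d$ in the determinant, for $0\le d\le mN$;
- $g_\ell$ is the constant coefficient of the lower-left $\ell\times\ell$ minor, for $1\le\ell<m$;
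- $u_\ell$ is the coefficient of $z^{(K-1)\ell}$ in the upper-right $\ell\times\ell$ minor, for $1\le\ell<m$.

*Lemma 5:* Any product of distinct polynomials from this list satisfies the hypothesis of Lemma 4, provided that no $u_\ell$ occurs together with an $f_d$ having $d>(K-1)m$.

*Proof:* Give $x_{ijk}$ the index $j-i+mk$, and let its weight be the square of its index. Within each listed polynomial, all monomials have the same degree and the same mean index. This mean is $d$ for $f_d$, $\ell-m$ for $g_\ell$, and $Km-\ell$ for $u_\ell$.

In each case, exactly one monomial has all its indices equal to the mean. For $f_d$, it takes from row $i$ the variable with $j+mk=i+d$. For $g_\ell$ and $u_\ell$, it is the diagonal of the minor, with $k=0$ and $k=K-1$, respectively. This monomial has coefficient $\pm1$. By strict convexity of the square, it is the unique term of least weight. Different factors of the product have different means, so their least terms share no variable. ∎

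Put $q=n-m$, $\beta=(K-1)\delta$, and $A_\ell=\alpha_{m-\ell+1}+\cdots+\alpha_m$. Define
$$L(\alpha)=\varphi(A_m)+\sum_{i=1}^m\left[(i-1)\alpha_i+q\varphi(\alpha_i)\right]\tag{B.1}$$
and, for $0\le j<m$,
$$L_j(\alpha)=\sum_{d=0}^{(K-1)m}(A_m-d\delta)+\sum_{\ell=m-j}^{m-1}(A_\ell-\ell\beta)+\sum_{i=1}^m\left[(i-1)\alpha_i+q\varphi(\alpha_i)\right].\tag{B.2}$$

*Proposition 1:* For any deterministic $r'=r+o(1)$,
$$\Pr\{J(\tilde H)\le r'\}\le\Gamma^{-\min_{\mathcal A_r}L+o(K)}.$$
The same holds with any $L_j$ in place of $L$. By Lemma 3, these bounds also apply to $P_{\rm cw}$.

*Proof:* Dividing all coefficients by $\Lambda$ does not increase $J$. By Lemma 2, it therefore suffices to bound the $\mu$-measure of $\{J\le r'\}$. We discard the null set on which a minor vanishes identically.

*Step 1: Fade depths.* Choose $s_0$ satisfying (A.1) for all minors, and apply Gaussian elimination with complete pivoting to $\tilde H(s_0)$. After permuting rows and columns, the pivots are
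$$p_\ell=\Delta_\ell(s_0)/\Delta_{\ell-1}(s_0),$$
where $\Delta_\ell$ is the leading principal minor and $\Delta_0=1$. Complete pivoting gives $|p_{\ell+1}|\le2|p_\ell|$, and the entries of both unit triangular factors have modulus at most one. Also, $|p_1|\le N+1$.

Define $0\le\gamma_1\le\cdots\le\gamma_m\le1$ by letting $\sigma^{\gamma_\ell}$ be the point of $[\sigma,1]$ nearest to $\max_{k\ge\ell}|p_k|$. Set $\alpha_i=\gamma_{m+1-i}$. The Cauchy–Binet formula and (A.1) give
$$\|\Delta\|\le\sigma^{A_\ell-o(1)}\qquad\text{for every }\ell\times\ell\text{ minor }\Delta.\tag{B.3}$$
For $c>m$, let $\Delta_{\ell,c}$ be the minor with rows $1,\ldots,\ell$ and columns $1,\ldots,\ell-1,c$. The pivoting rule gives $|\Delta_{\ell,c}(s_0)|\le|\Delta_\ell(s_0)|$. Hence,
$$\|\Delta_{\ell,c}\|\le\sigma^{\gamma_\ell-o(1)}\|\Delta_{\ell-1}\|.\tag{B.4}$$
Finally, $|p_k|\ge2^{-m}\sigma^{\gamma_k}$ whenever $\gamma_k<1$. Apply $J\le r'$ to the leading minor formed by these pivots. This gives $\sum_k(1-\gamma_k)\le r+o(1)$, that is,
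$$A_m\ge m-r-o(1).\tag{B.5}$$

Round the $\alpha_i$ down to a grid of mesh $1/\lceil\log\Gamma\rceil$. This preserves (B.3)–(B.5). There are $\Gamma^{o(1)}$ choices of the permutations and the grid point, so we may fix them.

*Step 2: The first $m$ columns.* Apply Lemma 5 to these columns, with $z=\rho s$. By (B.3),
$$|f_d|\le\sigma^{A_m-d\delta-o(1)},\qquad|g_\ell|\le\sigma^{A_\ell-o(1)},\qquad|u_\ell|\le\sigma^{A_\ell-\ell\beta-o(1)}.$$
Let $F$ be the product of all $g_\ell$ and of the $f_d$ with $d\delta<A_m$. Then $|F|\le\sigma^{T-o(K)}$, where
$$T=\varphi(A_m)+\sum_{\ell<m}A_\ell=\varphi(A_m)+\sum_i(i-1)\alpha_i.$$
Both $|T|$ and $\deg F$ are $O(K)$. Use Markov's inequality and Lemma 4 with $\lambda=1-1/\log\Gamma$. The admissible first $m$ columns have measure at most
$$(\log\Gamma)^{O(K)}\,\Gamma^{-\lambda T+o(K)}=\Gamma^{-T+o(K)}.$$
For $L_j$, use instead all $g_\ell$, the $f_d$ with $d\le(K-1)m$, and the $u_\ell$ with $\ell\ge m-j$.

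*Step 3: The remaining columns.* Fix the first $m$ columns, and expose the entries of a column $c>m$ from top to bottom. We have $\Delta_{\ell,c}=\Delta_{\ell-1}\tilde h_{\ell c}+w$, where $w$ depends only on entries already exposed. By (B.4) and (A.2), any two admissible values of $\tilde h_{\ell c}$ differ in norm by at most $\sigma^{\gamma_\ell-o(1)}$. Thus, its $k$th coefficient lies in a disc of radius $\sigma^{\gamma_\ell-k\delta-o(1)}$. The admissible values therefore have measure at most $\Gamma^{-\varphi(\gamma_\ell)+o(K)}$.

By Fubini's theorem, the total measure is at most $\Gamma^{-L(\alpha)+o(K)}$, or $\Gamma^{-L_j(\alpha)+o(K)}$. Both functions are nondecreasing in each coordinate and have Lipschitz constant $O(K)$. In view of (B.5), the proposition follows. ∎

## APPENDIX C
## LOWER BOUND ON THE OUTAGE PROBABILITY

*Proposition 2:* For every $\alpha\in\mathcal A_r$, we have $P_{\rm dur}\ge\Gamma^{-U(\alpha)-o(K)}$.

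*Proof:* We write polynomials in $z=\rho s$, keep the norm defined in $s$, and take the norm of a row to be the sum of the norms of its entries.

Let $\kappa=1/(4n(N+1))$. Let $\mathcal B$ be the set of $m\times n$ matrices $B(z)$ of degree at most $N$ whose coefficients satisfy
$$\left|b_{ijk}-\sigma^{\alpha_i}\mathbf 1\{i=j,\ k=0\}\right|\le\kappa\,\sigma^{(\alpha_i-k\delta)^+}.$$
Its volume is $\Gamma^{-n\sum_i\varphi(\alpha_i)-o(K)}$. If $e_i$ is the $i$th unit row vector, then the $i$th row of $B$ satisfies
$$\|b_i-\sigma^{\alpha_i}e_i\|\le\sigma^{\alpha_i}/4.\tag{C.1}$$

Next, define a finite set $\mathcal W$ of upper triangular $m\times m$ matrices $W(z)$ with unit diagonal. For $i<j$, the coefficient of $z^k$ in $w_{ij}$ is zero unless $k\delta<\alpha_i-\alpha_j$. In that case, it ranges over the points of the unit disc in a square lattice of spacing $2\sigma^{\alpha_i-\alpha_j-k\delta}$. Hence,
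$$|\mathcal W|\ge\Gamma^{\sum_{i<j}\varphi(\alpha_i-\alpha_j)-o(K)}.$$

Let $\tilde H$ be $WB$ truncated to degree $N$. Its coefficients are $O(K)$, and the truncation error has norm $O(K^2)\rho^{N+1}=o(\sigma)$. For fixed $W$, the linear map $B\mapsto\tilde H$ is unit triangular, so it preserves volume.

The images for different $W$ are disjoint. Indeed, suppose that $(W,B)$ and $(W',B')$ give the same matrix, and let $i$ be the last row in which $W$ and $W'$ differ. Working upward from the bottom row shows that $b_j=b_j'$ for $j>i$. Thus, $b_i-b_i'$ is the truncation of $\sum_{j>i}(w_{ij}'-w_{ij})b_j$. By (C.1) and the lattice spacing, its norm is at least
$$\frac34\sum_{j>i}\sigma^{\alpha_j}\|w_{ij}'-w_{ij}\|-o(\sigma)\ge\frac32\sigma^{\alpha_i}-o(\sigma).$$
But (C.1) bounds the same norm by $\sigma^{\alpha_i}/2$. Since $\alpha_i\le1$, this is a contradiction for large $\Gamma$.

The union of the images therefore has volume at least $\Gamma^{-U(\alpha)-o(K)}$. On this union, (A.4) and Hadamard's inequality give, for all $s\in[0,1]$,
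$$\det\left(\mathbf I+\Gamma\tilde H\tilde H^\dagger\right)\le K^{O(1)}\,O\!\left(\prod_i\left(1+\Gamma\|b_i\|^2\right)\right)\le\Gamma^{r+o(1)}.$$

Finally, let $c=(1-e^{-R_0})/2$. Multiply all coefficients by a number $\theta=\Gamma^{-o(1)}\le1$, chosen so that they are at most $1/\Lambda$ and so that $\theta^2\Gamma^{r+o(1)}\le ce^R$. This changes the volume by a factor $\Gamma^{-o(K)}$. For $Q\succeq0$, we have $\det(\mathbf I+\theta^2Q)\le1+\theta^2\det(\mathbf I+Q)$. Hence, the determinant is now at most $1+ce^R\le(1-c)e^R$. Outside $\mathcal E$, (A.4) then gives $I(t)\le R$ on the whole window. The density bound of Lemma 2 completes the proof. ∎

## APPENDIX D
## PROOFS OF THEOREMS 1–3

For $x\ge0$, write
$$\varphi(x)=\frac{x^2}{2\delta}+\frac x2+\psi(x).\tag{D.1}$$
The function $\psi$ has period $\delta$ and equals $x(\delta-x)/(2\delta)$ on $[0,\delta]$. Its periodic extension is even, and $0\le\psi\le\delta/8$. When (D.1) is inserted into $U-L$, the quadratic and linear terms cancel. For every ordered vector $\alpha$, this leaves
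$$U(\alpha)-L(\alpha)=m\sum_i\psi(\alpha_i)-\sum_{i<j}\psi(\alpha_i-\alpha_j)-\psi(A_m).\tag{D.2}$$
The right-hand side is at most $m^2\delta/8$. Together with Propositions 1 and 2, this proves (6). Moreover, (D.2) vanishes if at most one $\alpha_i$ lies outside $\delta\mathbb Z$.

We next minimize $L$. On $\mathcal A_r$, the term $\varphi(A_m)$ is constant, and the rest of $L$ is convex and separable. Cut $[0,1]$ into $K$ segments at the multiples of $\delta$. The $k$th segment of $\alpha_i$ has slope $i-1+qk$. A minimizer $\alpha^*$ is obtained by filling the segments in order of increasing slope, with ties broken by increasing $k$. This vector is ordered, and at most one of its coordinates lies outside $\delta\mathbb Z\cup\{1\}$. Whenever (D.2) vanishes at $\alpha^*$, Propositions 1 and 2 match. In particular, they match if $\alpha_1^*<1$.

*Case (a) and Theorem 2:* Here $1\in\delta\mathbb Z$, so (D.2) vanishes at $\alpha^*$. Each segment has length $1/K$. While the $\ell$th segment is being filled, $\varphi(A_m)$ has slope $\ell$ and the rest of $L$ has slope $v_\ell$. This gives (7).

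*Case (c):* Here $A_m\le1$. If $\alpha_1^*=1$, all other coordinates are zero, so (D.2) again vanishes.

*Case (d):* Suppose that $\alpha_1^*=1$. Then all segments with slope less than $qK$ are full. Since $q\ge1$, these include the first $K-i$ segments of $\alpha_i^*$. Thus $\alpha_i^*\ge1-i\delta$, and
$$r\le\delta\sum_{i=2}^mi<m^2\delta.$$
This contradicts the hypothesis, so $\alpha_1^*<1$.

*Case (b):* Since $q\ge m-1$, all $k$th segments are filled before any $(k+1)$th segment. If $m-r\le m\beta$, then $\alpha_1^*\le\beta<1$ and we are done. Otherwise,
$$\alpha^*=(\underbrace{1,\ldots,1}_{j},\,x,\,\beta,\ldots,\beta),\qquad\beta\le x\le1,\quad0\le j<m.$$
On $\mathcal A_r$, the function $L_j$ is, up to a constant, convex and separable with segment slopes
$$i-1+\min\{i-1,j\}+qk.$$
The last segment of $\alpha_{j+1}$ has slope $qK+2j$. The segments filled before it have no larger slope, because $q\ge m-1$, and the empty segments have no smaller slope. Hence, $\alpha^*$ minimizes $L_j$.

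We have $L_j(\alpha^*)=L_{m-1}(\alpha^*)$, since $A_\ell=\ell\beta$ at $\alpha^*$ for $\ell<m-j$. On ordered vectors in $[\beta,1]^m$, both $L_{m-1}$ and $U$ are affine, and in both the coefficient of $\alpha_i$ is $nK-m-1+2i$. At $(\beta,\ldots,\beta)$, both equal $L$, by (B.2) and (D.2). Thus $L_j(\alpha^*)=U(\alpha^*)$, and Propositions 1 and 2 match. This completes the proof of Theorem 1.

*Theorem 3:* By (D.1) and the Cauchy–Schwarz inequality,
$$L(\alpha)\ge\frac{A_m^2+q\sum_i\alpha_i^2}{2\delta}\ge\frac nm\,\frac{(m-r)^2}{2\delta}\qquad\text{on }\mathcal A_r.$$
At the vector with equal coordinates,
$$U=mn\,\varphi(1-r/m)=\frac nm\,\frac{(m-r)^2}{2\delta}+O(1).$$
For long windows, $\delta=2\log((\log\Gamma)/\tau)/\log\Gamma\to0$, and $o(K)=o(1/\delta)$. Propositions 1 and 2 now give (8). ∎

## APPENDIX E
## PROOFS OF THEOREMS 4–7

*Theorem 4:* The network is in outage throughout the window whenever one cut is. Proposition 2, applied to each cut, gives the lower bound on the probability. Conversely, suppose that the time average of $\min_\Omega I_{H_\Omega}$ is at most $R$. Outside $\mathcal E$, Lemma 3 gives $\min_\Omega J(\tilde H_\Omega)\le r+o(1)$. Proposition 1 and a union bound give the upper bound. The event with the minimum outside the integral lies between these two events. ∎

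For the next two proofs, put $a_e=(1-J(\tilde h_e))^+\in[0,1]$ for a scalar link $e$. If $a_e\ge y_e>0$, then its coefficients satisfy $|x_k|\le\sigma^{y_e-k\delta}$. By Lemma 2, for any set of links and any $y_e\in[0,1]$,
$$\Pr\{a_e\ge y_e\text{ for all }e\}\le\Gamma^{-\sum_e\varphi(y_e)+o(K)}.\tag{E.1}$$

*Theorem 5:* The cut around the source is at best a $1\times(M+1)$ channel. Proposition 2 gives the lower bound on the probability, for every protocol.

For the upper bound, associate $M+1$ links with each cut. One is the direct link. A relay on the source side contributes its link to the destination, and any other relay contributes its link from the source. Under a uniformly chosen pattern, the direct link is always active, and the other links are active independently with probability $1/2$. The cut value is at least the mutual information of its best active link. By Lemma 3, a codeword outage outside $\mathcal E$ implies that, for some cut,
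$$\mathbb E_{\rm pattern}\min_{e\text{ active}}a_e\ge1-r-o(1).$$

Let $a_0$ belong to the direct link. Replace every other $a_e$ by $\min\{a_e,a_0\}$, and list the $M+1$ values in nondecreasing order. The expectation is their weighted mean, with the nonincreasing weights $2^{-1},\ldots,2^{-M},2^{-M}$. By Chebyshev's sum inequality, it is at most their arithmetic mean. Since $\varphi$ is convex and nondecreasing,
$$\sum_e\varphi(a_e)\ge(M+1)\varphi(1-r)-o(K).$$
Now apply (E.1), with a union bound over the cuts and over a grid of mesh $1/\lceil\log\Gamma\rceil$. For long windows, use (D.1) to evaluate the exponent. ∎

*Theorem 6:* Let $G_1^2=2e^{2R}/\Gamma$. For $u=\Gamma Y^2$ and $v=\Gamma Z^2$,
$$1+\frac{uv}{u+v+1}=\frac{(1+u)(1+v)}{1+u+v}\ge\frac12\min\{1+u,1+v\}.$$
Hence, an AF outage implies $\max\{X,\min\{Y,Z\}\}\le G_1$. An SR outage implies the same by definition. A DF outage implies $\min\{Y,\max\{X,Z\}\}\le G_1$.

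By Lemma 3, outside $\mathcal E$, an outage over the whole window therefore forces $a_e\ge1-2r-o(1)$ on at least $d_0$ links. The upper bound follows from (E.1).

Conversely, $X,Z\le G_0/\sqrt2$ forces an AF or SR outage, and $Y\le G_0$ forces a DF outage. Apply Proposition 2 to each of these independent scalar links, with multiplexing gain $2r$. ∎

*Theorem 7:* The right endpoints of the outage intervals of length at least $u$ form a stationary point process of intensity $N_I(u)$. By Campbell's formula,
$$P_{\rm dur}(\tau)-P_{\rm dur}(\tau')=\int_\tau^{\tau'}N_I(u)\,du,\qquad\tau<\tau'.$$
Since $N_I$ is nonincreasing,
$$\frac{P_{\rm dur}(\tau)-P_{\rm dur}(\tau')}{\tau'}\le N_I(\tau)\le\frac{2P_{\rm dur}(\tau/2)}{\tau}.\tag{E.2}$$
The right-hand side has the exponent claimed in (12).

On the left, take $\tau'=\Gamma^{-\delta'/2}$ with $0<\delta'<\delta$. Replacing $\delta$ by $\delta'$ does not decrease $\varphi$, and it increases $\varphi(x)$ by at least $\delta-\delta'$ when $x\ge\delta$. For the MIMO channel, $\min_{\mathcal A_r}L$ thus increases strictly from its value $d(r,\delta)$. The exponents in (10) and (11) increase strictly as well. In each case, $P_{\rm dur}(\tau')=o(P_{\rm dur}(\tau))$. Letting $\delta'\uparrow\delta$ in (E.2) proves (12). ∎
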